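\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\wrt}{\,\mathrm{d}}
\newcommand{\expe}{\mathrm{e}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\aHer}{\Lie{a}^{*,\mathrm{Her}}}
\newcommand{\chamber}{\overline{\Lie{a}^+}}

\title[A Bessel inequality for matrix coefficients]
{A Bessel inequality and the decay of matrix coefficients of semisimple Lie groups}
\author{Claude}
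\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected semisimple Lie group with finite centre, and $K$ a maximal compact subgroup. Cowling proved that if the $K$-finite matrix coefficients of a unitary representation of $G$ are bounded by multiples of a positive hermitean spherical function, then the root-mean-square averages over $K\times K$ of all coefficients of unit vectors are bounded by that function itself. He also proved that each unitary representation has a least positive spherical majorant.

We give simpler proofs of both results. The first comes from one inequality of Bessel type on a double coset $KxK$, with no convolution algebra and no spectral radius formula. The second comes from averaging over a small ball in $K$, with no asymptotic expansions, Langlands classification or direct integrals.
\end{abstract}

\maketitle

\section{Introduction}

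The letter $G$ always denotes a noncompact connected real semisimple Lie group with finite centre, and $K$ a maximal compact subgroup, with Haar measure of total mass $1$.

A little notation is needed to state the results; Section 2 has the rest. Let $G=KAN$ be an Iwasawa decomposition and $\Lie{a}^*$ the real dual of the Lie algebra of $A$. Harish-Chandra's positive spherical functions $\phi_\lambda$, where $\lambda\in\Lie{a}^*$, are $K$-bi-invariant and satisfy
\begin{equation}\label{eq:product}
\int_K \phi_\lambda(xky)\wrt k=\phi_\lambda(x)\,\phi_\lambda(y)
\qquad\forall x,y\in G.
\end{equation}
We call $\phi_\lambda$ \emph{hermitean}, and write $\lambda\in\aHer$, if $\phi_\lambda(x^{-1})=\phi_\lambda(x)$ for all $x\in G$.

For a unitary representation $\pi$ of $G$ on $\cH_\pi$ and vectors $\xi,\eta\in\cH_\pi$, put $u_{\xi,\eta}(x):=\ip{\pi(x)\xi,\eta}$ and $d(\xi):=\dim\Span\pi(K)\xi$. For a continuous function $u$ on $G$, put
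\[
\cA u(x):=\Bigl(\int_K\int_K |u(kxk')|^2\wrt k\wrt k'\Bigr)^{1/2}.
\]
Our subject is the estimate
\begin{equation}\label{eq:main}
\cA u_{\xi,\eta}\le\norm{\xi}\,\norm{\eta}\,\phi_\lambda
\qquad\forall \xi,\eta\in\cH_\pi .
\end{equation}
The three theorems below are due to Cowling \cite{Co23}. The first two are his main theorems. The third is the result announced in his abstract, which he proves as an application \cite[Corollary 4.2]{Co23}.

\begin{theoremA}
Fix $\lambda\in\Lie{a}^*$. A unitary representation $\pi$ of $G$ satisfies \eqref{eq:main} if and only if every unitary representation weakly contained in $\pi$ does, and if and only if every irreducible one does.
\end{theoremA}

\begin{theoremB}
Fix $\lambda\in\aHer$. A unitary representation $\pi$ of $G$ satisfies \eqref{eq:main} if and only if, for all $K$-finite $\xi,\eta\in\cH_\pi$, there is a constant $C(\xi,\eta)$ such that
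\begin{equation}\label{eq:pointwise}
\sup_{k,k'\in K}|u_{\xi,\eta}(kxk')|\le C(\xi,\eta)\,\phi_\lambda(x)
\qquad\forall x\in G.
\end{equation}
In that case \eqref{eq:pointwise} holds with $C(\xi,\eta)=d(\xi)^{1/2}d(\eta)^{1/2}\norm{\xi}\norm{\eta}$, and an estimate of the form \eqref{eq:pointwise} holds for all smooth vectors too.

When $\pi$ is irreducible, all this follows as soon as $\cA u_{\xi,\eta}\le C\phi_\lambda$ for one pair of nonzero vectors $\xi,\eta$ and some constant $C$.
\end{theoremB}

\begin{theoremC}
For each unitary representation $\pi$ of $G$, there is a least function among the $\phi_\lambda$, $\lambda\in\Lie{a}^*$, that satisfy \eqref{eq:main}. It is hermitean, and it equals $\phi_{\lambda_\pi}$ for a unique dominant $\lambda_\pi$.
\end{theoremC}

The difficulty in Theorem B is to replace unknown constants on a dense subspace by the constant $1$. We do this with the inequality
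\[
\cA u_{\xi,\eta}(x)^2\le\norm{\eta}^2\int_K\cA u_{\xi,\xi}(x^{-1}kx)\wrt k .
\]
If $\xi$ is a unit vector and $c$ is the best constant such that $\cA u_{\xi,\xi}\le c\,\phi_\lambda$, then this inequality and \eqref{eq:product} give $c^2\le c$. Theorem C needs one more inequality, which lets us combine two spherical majorants to obtain a better one. No result of \cite{Co23} is used.

\section{Notation and Background}

\subsection*{Unitary representations}
Inner products are linear in the first variable. We define
\[
\Phi_\pi(x):=\sup\{\cA u_{\xi,\eta}(x):\norm{\xi}\le1,\ \norm{\eta}\le1\},
\]
so that \eqref{eq:main} reads $\Phi_\pi\le\phi_\lambda$. The function $\Phi_\pi$ is $K$-bi-invariant and at most $1$. Since $|u_{\xi,\eta}(x^{-1})|=|u_{\eta,\xi}(x)|$, both $\Phi_\pi$ and $\cA u_{\xi,\xi}$ are invariant under inversion.

A representation $\sigma$ is weakly contained in $\pi$, written $\sigma\preceq\pi$, if and only if $\norm{\sigma(f)}\le\norm{\pi(f)}$ for all $f\in L^1(G)$. Moreover, $\norm{\pi(f)}$ is the supremum of $\norm{\sigma(f)}$ over the irreducible $\sigma\preceq\pi$. See \cite[\S\S2.7, 3.4 and 18.1]{Di77}.

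The $K$-finite vectors and the smooth vectors are both dense in $\cH_\pi$. For $\tau\in\hat K$, the orthogonal projection onto the $\tau$-isotypic subspace is $P_\tau=\int_K\chi_\tau(k)\pi(k)\wrt k$, where $\chi_\tau=(\dim\tau)\,\overline{\operatorname{trace}\tau}$. Harish-Chandra's admissibility theorem states that each $P_\tau$ has finite rank when $\pi$ is irreducible \cite[\S3.4]{Wa88}. As in \cite{Co23}, this is needed for the last assertion of Theorem B. We use it nowhere else.

\subsection*{Structure of semisimple Lie groups}
Give $\Lie{g}$, and hence $\Lie{a}$ and $\Lie{a}^*$, the inner product defined by the Killing form and the Cartan involution. Let $\Delta$ be the set of simple restricted roots, $\chamber$ the closed positive chamber, $W$ the Weyl group, and $\rho$ half the sum of the positive roots, with multiplicities. Then $G=K\exp(\chamber)K$. The set $\Delta$ is a basis of $\Lie{a}^*$, and distinct simple roots have nonpositive inner product. We call $\lambda$ \emph{dominant} if $\ip{\lambda,\alpha}\ge0$ for all $\alpha\in\Delta$; each $W$-orbit contains exactly one dominant element. If $w_0$ is the longest element of $W$, then $\iota:=-w_0$ is an isometric involution that preserves $\chamber$ and fixes $\rho$.

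Let $M$ be the centraliser of $A$ in $K$, let $\Lie{q}$ be the Lie algebra of $MAN$, and let $\bar{\Lie{n}}$ be the sum of the negative root spaces. Then $\Lie{g}=\bar{\Lie{n}}\oplus\Lie{q}$, so $(X,Y)\mapsto\exp X\exp Y$ is a local diffeomorphism from $\bar{\Lie{n}}\times\Lie{q}$ to $G$ at the origin. Write $|k|$ for the distance from $k$ to $e$ in a bi-invariant Riemannian metric on $K$. After multiplying the metric by a large constant, we may suppose that every $k\in K$ with $|k|\le2$ has the form
\begin{equation}\label{eq:factor}
k=\exp X\exp Y,\qquad X\in\bar{\Lie{n}},\quad Y\in\Lie{q},\quad |X|+|Y|\le C|k|.
\end{equation}
The root space decomposition is orthogonal, so for $a,b\in\exp\chamber$,
\begin{equation}\label{eq:contract}
|\Ad(a)X|\le|X|\quad\forall X\in\bar{\Lie{n}},
\qquad
|\Ad(b^{-1})Y|\le|Y|\quad\forall Y\in\Lie{q}.
\end{equation}

\subsection*{Zonal spherical functions}
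Define $\kappa(x)\in K$ and $L(x)\in\Lie{a}$ by $x\in\kappa(x)\exp(L(x))N$. Then
\begin{equation}\label{eq:HC}
\phi_\lambda(x)=\int_K\expe^{(\lambda-\rho)(L(xk))}\wrt k .
\end{equation}
In particular, $\phi_\rho=1$, and $\phi_\lambda(x)$ is continuous and convex in $\lambda$. We recall from \cite[Chapter IV, \S4]{He84} that $\phi_\lambda(x^{-1})=\phi_{-\lambda}(x)$, and that $\phi_\lambda=\phi_\mu$ if and only if $\mu\in W\lambda$. Hence $\lambda\in\aHer$ whenever $\iota\lambda=\lambda$, and the converse holds for dominant $\lambda$.

For Theorem C we also quote the classical bound \cite[Proposition 7.15]{Kn86}: there is an integer $m$ such that, for all dominant $\lambda$,
\begin{equation}\label{eq:upper}
\phi_\lambda(\exp H)\le C(1+|H|)^m\,\expe^{(\lambda-\rho)(H)}
\qquad\forall H\in\chamber .
\end{equation}
The following facts are also standard. Only (a) is needed for Theorem B.

\begin{lemma}\label{lem:phi}
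Let $\lambda,\mu\in\Lie{a}^*$.
\begin{enumerate}
\item[(a)] For all $g,g'\in G$, the function $x\mapsto\phi_\lambda(gxg')$ is bounded by a multiple of $\phi_\lambda$.
\item[(b)] $\expe^{(\lambda-\rho)(H)}\le C(\lambda)\,\phi_\lambda(\exp H)$ for all $H\in\chamber$.
\item[(c)] If $\lambda$ and $\mu$ are dominant and $\mu-\lambda$ is a nonnegative combination of simple roots, then $\phi_\lambda\le\phi_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Left translations are handled by \eqref{eq:HC} and the identity $L(gy)=L(g\kappa(y))+L(y)$, in which the first summand is bounded in $y$. Inversion then handles right translations.

(b) If $a=\exp H$ and $k$ is as in \eqref{eq:factor}, then $L(ak)=L(\exp(\Ad(a)X))+H+L(\exp Y)$. By \eqref{eq:contract}, $L(ak)-H$ is bounded. Now restrict the integral \eqref{eq:HC} to these $k$.

(c) Given $H\in\Lie{a}$, choose $w\in W$ such that $wH\in\chamber$. Then $\lambda(H)\le\lambda(wH)\le\mu(wH)$. So no hyperplane separates $\lambda$ from $W\mu$, and $\lambda$ lies in the convex hull of $W\mu$. Finally, $\phi_\nu(x)$ is convex and $W$-invariant in $\nu$.
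\end{proof}

\subsection*{History of the estimates}
For $\lambda=0$, these results go back to Cowling, Haagerup and Howe \cite{CHH88}. They expressed $\norm{\pi(f)}$ as a limit of roots of coefficients of the convolution powers of $f^**f$, and the roots make unknown constants disappear. Samei and Wiersma \cite{SW24} extended this method to representations with coefficients in $L^{p+\epsilon}(G)$ for all $\epsilon>0$.

Cowling \cite{Co23} adapted it to spherical majorants. He shows that $\int_G\cA f(x)\,\phi_\lambda(x)\wrt x$ is a star-algebra norm on $C_c(G)$, computes the dual norm, and applies the spectral radius formula to cyclic subrepresentations; this yields Theorem B. For Theorem C, he estimates the coefficients of each irreducible representation by means of its leading exponents and its Langlands realisation, and then decomposes $\pi$ as a direct integral. The later papers that we know, such as \cite{LWW24,BL25,Li26}, apply the theorems of \cite{SW24} or \cite{Co23} rather than reprove them.

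Our ingredients have the following antecedents. Lemma \ref{lem:bessel} is a $TT^*$ argument, modelled on the generalisations of Bessel's inequality by Bombieri and Selberg \cite{Bo71}; its use of the Cauchy--Schwarz inequality on $K$ is that of \cite[Lemma 3.1]{Co23}. Lemma \ref{lem:sup} is routine; compare \cite{CHH88} and \cite{Su09}. Our treatment of Theorem A and of the irreducible case of Theorem B differs from Cowling's only in detail. Lemma \ref{lem:split} is an approximate real version of the identity $UaUbU=UabU$ for dominant $a,b$ and a compact open subgroup $U$ of a $p$-adic group with an Iwahori factorisation \cite{Ca74}; a similar identity is used for groups acting on trees in \cite{Li26}. An extremal hermitean parameter also appears in \cite{LWW24}, for $L^2(\Gamma\backslash G)$. The simplification lies in Lemmas \ref{lem:bessel} and \ref{lem:split} and the way that they are used.

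\subsection*{Other notation}
The letter $C$ stands for a positive constant that may change from line to line. It may depend on $G$ and on vectors and parameters that have been fixed, but never on the variables $x$, $a$, $b$, $H$ or $\delta$.

\section{Proofs}

\subsection*{Proof of Theorem A}
It is enough to show that $\Phi_\sigma\le\Phi_\pi$ whenever $\sigma\preceq\pi$, and that $\Phi_\pi$ is the supremum of the $\Phi_\sigma$ over the irreducible $\sigma\preceq\pi$.

\begin{proof}
For $F\in L^2(K\times K)$, let $\omega_{x,F}$ be the image of the measure $F(k,k')\wrt k\wrt k'$ under the map $(k,k')\mapsto kxk'$. By duality in $L^2(K\times K)$, and then by using an approximate identity in $L^1(G)$,
\[
\Phi_\pi(x)=\sup_{\norm{F}_2\le1}\norm{\pi(\omega_{x,F})}
=\sup_{\norm{F}_2\le1}\ \sup_{\norm{f}_1\le1}\norm{\pi(\omega_{x,F}*f)} .
\]
The functions $\omega_{x,F}*f$ lie in $L^1(G)$ and do not depend on $\pi$. Both claims now follow from the description of weak containment by operator norms.
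\end{proof}

\subsection*{A Bessel inequality}

\begin{lemma}\label{lem:bessel}
For every unitary representation $\pi$ of $G$, all $\xi,\eta\in\cH_\pi$ and all $x\in G$,
\[
\cA u_{\xi,\eta}(x)^2\le\norm{\eta}^2\int_K\cA u_{\xi,\xi}(x^{-1}kx)\wrt k .
\]
\end{lemma}

\begin{proof}
Write $u=u_{\xi,\xi}$ and $v=u_{\xi,\eta}$, and put
\[
\zeta:=\int_{K^2}\overline{v(kxk')}\,\pi(kxk')\xi\wrt k\wrt k',
\qquad
h(k):=\Bigl(\int_K|v(kxk')|^2\wrt k'\Bigr)^{1/2}.
\]
Then $\ip{\zeta,\eta}=\int_Kh(k)^2\wrt k=\cA v(x)^2$. We expand $\norm{\zeta}^2$, apply the Cauchy--Schwarz inequality in $(k',l')$, and use $2h(k)h(l)\le h(k)^2+h(l)^2$:
\begin{align*}
\norm{\zeta}^2
&=\int_{K^4}\overline{v(kxk')}\,v(lxl')\,u(l'^{-1}x^{-1}l^{-1}kxk')\wrt k'\wrt l'\wrt k\wrt l\\
&\le\int_{K^2}h(k)\,h(l)\,\cA u(x^{-1}l^{-1}kx)\wrt k\wrt l\\
&\le\cA v(x)^2\int_K\cA u(x^{-1}kx)\wrt k .
\end{align*}
Since $\cA v(x)^4\le\norm{\eta}^2\norm{\zeta}^2$, the lemma follows.
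\end{proof}

\begin{proposition}\label{prop:key}
Let $\lambda\in\aHer$. If $\cA u_{\xi,\xi}/\phi_\lambda$ is bounded for each $\xi$ in a dense subset of $\cH_\pi$, then $\Phi_\pi\le\phi_\lambda$.
\end{proposition}

\begin{proof}
Take such a $\xi$, and let $c:=\sup_G\cA u_{\xi,\xi}/\phi_\lambda$. By Lemma \ref{lem:bessel} and \eqref{eq:product},
\[
\cA u_{\xi,\eta}(x)^2\le c\,\norm{\eta}^2\phi_\lambda(x^{-1})\,\phi_\lambda(x)
=c\,\norm{\eta}^2\phi_\lambda(x)^2
\qquad\forall x\in G,\ \forall\eta\in\cH_\pi.
\]
Taking $\eta=\xi$ gives $c^2\le c\norm{\xi}^2$, so $c\le\norm{\xi}^2$. The display now gives \eqref{eq:main} for this $\xi$ and all $\eta$, and continuity gives it for all $\xi$.
\end{proof}

\subsection*{From averages to pointwise bounds}
By Sobolev's inequality, there are finitely many left-invariant differential operators $D_i$ on $K$ such that $|F(e)|^2\le\sum_i\norm{D_iF}_2^2$ for all $F\in C^\infty(K)$. For a smooth vector $\xi$, put $S(\xi):=(\sum_i\norm{\pi(D_i)\xi}^2)^{1/2}$.

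\begin{lemma}\label{lem:sup}
If $\xi$ and $\eta$ are $K$-finite, then
\begin{equation}\label{eq:Kfinite}
|u_{\xi,\eta}(x)|\le d(\xi)^{1/2}d(\eta)^{1/2}\,\cA u_{\xi,\eta}(x).
\end{equation}
If $\xi$ and $\eta$ are smooth and $\zeta\in\cH_\pi$, then
\begin{align}
\Bigl(\int_K|u_{\xi,\zeta}(kx)|^2\wrt k\Bigr)^{1/2}&\le S(\xi)\,\norm{\zeta}\,\Phi_\pi(x),\label{eq:oneside}\\
|u_{\xi,\eta}(x)|&\le S(\xi)\,S(\eta)\,\Phi_\pi(x).\label{eq:smooth}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi$ and $\eta$ be $K$-finite. As $T$ runs over the bounded operators on $\cH_\pi$, the functions $(k,k')\mapsto\ip{T\pi(k')\xi,\pi(k)\eta}$ form a left-invariant subspace $E$ of $L^2(K\times K)$, of dimension at most $d(\xi)d(\eta)$. For an orthonormal basis $(F_j)$ of $E$, the function $\sum_j|F_j|^2$ does not depend on the basis. It is therefore left-invariant, and so is the constant $\dim E$. Hence $|F(e,e)|^2\le(\dim E)\norm{F}_2^2$ for all $F\in E$, and the choice $T=\pi(x)$ gives \eqref{eq:Kfinite}.

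For smooth $\xi$, Sobolev's inequality gives
\[
|\ip{\xi,\zeta}|^2\le\sum_i\int_K|\ip{\pi(k')\pi(D_i)\xi,\zeta}|^2\wrt k'.
\]
Replacing $\zeta$ by $\pi(kx)^{-1}\zeta$ and integrating in $k$ proves \eqref{eq:oneside}. Replacing $(\xi,\zeta)$ by $(\eta,\pi(x)\xi)$ instead gives $|u_{\xi,\eta}(x)|^2\le\sum_i\int_K|u_{\xi,\pi(D_i)\eta}(kx)|^2\wrt k$, and \eqref{eq:smooth} follows from \eqref{eq:oneside}.
\end{proof}

\subsection*{Proof of Theorem B}

\begin{proof}
If \eqref{eq:pointwise} holds for $K$-finite vectors, then Proposition \ref{prop:key} gives \eqref{eq:main}. Conversely, suppose that \eqref{eq:main} holds. Then \eqref{eq:Kfinite} gives \eqref{eq:pointwise} with the stated constant, and \eqref{eq:smooth} gives it for smooth vectors, because the right-hand sides are $K$-bi-invariant.

Now suppose that $\pi$ is irreducible and $\cA u_{\xi,\eta}\le C\phi_\lambda$, where $\xi,\eta\ne0$. Choose $\tau,\tau'\in\hat K$ such that $\xi_0:=P_{\tau'}\xi$ and $\eta_0:=P_\tau\eta$ are nonzero. By the Cauchy--Schwarz inequality on $K\times K$,
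\[
|u_{\xi_0,\eta_0}|\le\norm{\chi_\tau}_2\,\norm{\chi_{\tau'}}_2\,\cA u_{\xi,\eta}\le C\phi_\lambda .
\]
So the subspace $V:=\{\zeta\in\cH_\pi:u_{\zeta,\eta_0}/\phi_\lambda\text{ is bounded}\}$ is nonzero. It is $G$-invariant by Lemma \ref{lem:phi}(a), and hence dense. Also $P_\tau V\subseteq V$, as $\phi_\lambda$ is right-$K$-invariant. Since $P_\tau V$ is a dense subspace of the finite-dimensional space $P_\tau\cH_\pi$, it contains $\eta_0$. Thus $u_{\eta_0,\eta_0}/\phi_\lambda$ is bounded. By Lemma \ref{lem:phi}(a) again, so is $u_{\zeta,\zeta}/\phi_\lambda$ for all $\zeta$ in the dense subspace $\Span\pi(G)\eta_0$, and Proposition \ref{prop:key} gives \eqref{eq:main}.
\end{proof}

\section{Application: the least spherical majorant}

In this section, $\pi$ is an arbitrary unitary representation of $G$, and we write $\Phi:=\Phi_\pi$ and $n:=\dim K$.

\subsection*{Splitting an element of the chamber}

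\begin{lemma}\label{lem:split}
For each smooth vector $\xi$, there is a constant $C$ such that
\[
\cA u_{\xi,\xi}(ab)\le C\bigl(\delta^{-n}\,\Phi(a)\,\Phi(b)+\delta\,\Phi(ab)\bigr)
\qquad\forall a,b\in\exp\chamber,\ \forall\delta\in(0,1].
\]
\end{lemma}

\begin{proof}
It suffices to prove this bound for $|v(ab)|$, where $v:=u_{\xi_1,\xi_2}$, uniformly for $\xi_1,\xi_2\in\pi(K)\xi$. The maps $(Z,k)\mapsto\pi(D_i)\pi(\exp(Z)k)\xi$ from $\Lie{g}\times K$ to $\cH_\pi$ are smooth. Hence, uniformly for $Z$ in a bounded set and $\xi_j\in\pi(K)\xi$,
\begin{equation}\label{eq:lipschitz}
S(\pi(\exp Z)\xi_j)\le C,
\qquad
S(\pi(\exp Z)\xi_j-\xi_j)\le C|Z| .
\end{equation}

Suppose that $k\in K$ and $|k|\le2\delta$. By \eqref{eq:factor} and \eqref{eq:contract}, we have $akb=\exp(X')\,ab\,\exp(Y')$, where $X'=\Ad(a)X$ and $Y'=\Ad(b^{-1})Y$ have length at most $C\delta$. Thus
\[
v(akb)=\ip{\pi(ab)\pi(\exp Y')\xi_1,\ \pi(\exp(-X'))\xi_2}.
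\]
Changing one vector at a time and using \eqref{eq:smooth} and \eqref{eq:lipschitz}, we find that
\begin{equation}\label{eq:close}
|v(akb)-v(ab)|\le C\delta\,\Phi(ab).
\end{equation}

Let $T$ be the average of $\pi(k)$ over the ball $\{k\in K:|k|\le\delta\}$. This ball is symmetric, so $T$ is self-adjoint. Its measure is at least $\delta^n/C$, so the Cauchy--Schwarz inequality and \eqref{eq:oneside} show that
\[
\norm{T\pi(x)\xi_j}=\sup_{\norm{\zeta}\le1}|\ip{T\pi(x)\xi_j,\zeta}|\le C\delta^{-n/2}\,\Phi(x)
\qquad\forall x\in G.
\]
Therefore the number
\[
\ip{\pi(a)T^2\pi(b)\xi_1,\xi_2}=\ip{T\pi(b)\xi_1,\,T\pi(a^{-1})\xi_2}
\]
has modulus at most $C\delta^{-n}\Phi(a)\Phi(b)$. It is also an average of values $v(akb)$ with $|k|\le2\delta$, so by \eqref{eq:close} it lies within $C\delta\,\Phi(ab)$ of $v(ab)$.
\end{proof}

\subsection*{Proof of Theorem C}
We take the shortest hermitean parameter that works, and show that it would not be shortest unless it lay below every other parameter that works.

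\begin{proof}
The set $\Lambda:=\{\nu\in\aHer:\Phi\le\phi_\nu\}$ is closed and $W$-invariant, and it contains $\rho$. Let $\lambda$ be an element of $\Lambda$ of least length. We may suppose that $\lambda$ is dominant, and then $\iota\lambda=\lambda$.

Suppose that $\mu\in\Lie{a}^*$ and $\Phi\le\phi_\mu$. We must show that $\phi_\lambda\le\phi_\mu$, and we may suppose that $\mu$ is dominant. Write $\lambda-\mu=\gamma-\gamma'$, where $\gamma$ is a nonnegative combination of the roots in a subset $J$ of $\Delta$, and $\gamma'$ is a nonnegative combination of those in $\Delta\setminus J$. By Lemma \ref{lem:phi}(c), it suffices to show that $\gamma=0$.

Given $H\in\chamber$, write $H=H'+H''$, where the roots in $\Delta\setminus J$ vanish on $H'$ and those in $J$ vanish on $H''$. Then $H',H''\in\chamber$, and $|H'|+|H''|\le C|H|$, and
\[
\mu(H')+\lambda(H'')=(\lambda-\gamma)(H).
\]
Put $a=\exp H'$ and $b=\exp H''$. From \eqref{eq:upper},
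\begin{align*}
\Phi(a)\,\Phi(b)\le\phi_\mu(a)\,\phi_\lambda(b)&\le C(1+|H|)^{2m}\,\expe^{(\lambda-\gamma-\rho)(H)},\\
\Phi(ab)\le\phi_\lambda(ab)&\le C(1+|H|)^{m}\,\expe^{(\lambda-\rho)(H)}.
\end{align*}
Fix a smooth vector $\xi$, and apply Lemma \ref{lem:split} with $\delta=\expe^{-s\gamma(H)}$, where $s:=1/(n+1)$. This gives
\[
\cA u_{\xi,\xi}(\exp H)\le C(1+|H|)^{2m}\,\expe^{(\lambda-s\gamma-\rho)(H)}
\qquad\forall H\in\chamber .
\]
The left-hand side is unchanged when $H$ is replaced by $\iota H$, as $\cA u_{\xi,\xi}$ is $K$-bi-invariant and invariant under inversion. Taking the geometric mean of the bounds at $H$ and $\iota H$, we may therefore replace $\lambda-s\gamma$ by
\[
\nu:=\tfrac12\bigl((\lambda-s\gamma)+\iota(\lambda-s\gamma)\bigr).
\]

Let $\epsilon>0$. Since $|H|\le C\rho(H)$ on $\chamber$, the polynomial factor is at most a multiple of $\expe^{\epsilon\rho(H)}$. Lemma \ref{lem:phi}(b) and the Cartan decomposition then show that $\cA u_{\xi,\xi}/\phi_{\nu+\epsilon\rho}$ is bounded on $G$. As $\iota$ fixes $\nu+\epsilon\rho$ and the smooth vectors are dense, Proposition \ref{prop:key} gives $\Phi\le\phi_{\nu+\epsilon\rho}$. Letting $\epsilon$ tend to $0$, we see that $\nu\in\Lambda$.

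Finally, $\ip{\mu,\gamma}\ge0$ and $\ip{\gamma',\gamma}\le0$, so $\ip{\lambda,\gamma}=\ip{\mu+\gamma-\gamma',\gamma}\ge|\gamma|^2$. By the choice of $\lambda$, and because $\iota$ is an isometry,
\[
|\lambda|^2\le|\nu|^2\le|\lambda-s\gamma|^2\le|\lambda|^2-s(2-s)|\gamma|^2 .
\]
Hence $\gamma=0$, and $\phi_\lambda$ is the least majorant. It determines the orbit $W\lambda$, so its dominant parameter $\lambda_\pi=\lambda$ is unique.
\end{proof}

\section{Afterthoughts}

Lemma \ref{lem:bessel} holds for any locally compact group $G$ and any compact subgroup $K$. So does Proposition \ref{prop:key}, with $\phi_\lambda$ replaced by any positive continuous function $\phi$ such that $\int_K\phi(x^{-1}kx)\wrt k\le\phi(x)^2$ for all $x\in G$. The proofs are unchanged.

The least majorant is hermitean even when $-I\notin W$, although a remark after \cite[Corollary 4.2]{Co23} suggests otherwise. This is forced by the symmetry $\Phi_\pi(x^{-1})=\Phi_\pi(x)$.

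Theorems B and C together show that, for $\lambda\in\aHer$, the $K$-finite coefficients of $\pi$ are bounded by multiples of $\phi_\lambda$ precisely when $\phi_{\lambda_\pi}\le\phi_\lambda$. For irreducible $\pi$, Cowling also relates the majorant to the leading exponents of $\pi$ \cite[Theorem 4.1]{Co23}. We have not reproved that application. The argument above shows that the existence of $\lambda_\pi$ does not depend on it.

\end{document}
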